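\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathcal P}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Mod}{\operatorname{Mod}}
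\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}

\title{Regular Theories Without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Freyd--Mitchell and of Barr embed every small abelian category in a category of modules, and every small regular category in a category of presheaves. Makkai later described the image of Barr's embedding. The usual proofs construct injective objects or weak reflections, and so rely on the axiom of choice. We prove both embedding theorems in constructive set theory, using neither choice nor excluded middle, and with embeddings which are natural in the category. In the same setting we prove Makkai's theorem for models equipped with chosen witnesses, so that an exact category is recovered from a category of its models in sets. The results therefore hold over every Grothendieck topos, whether or not it has enough projectives. In particular, every small stack of abelian categories embeds fully and exactly in the modules over a sheaf of rings.
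\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An embedding theorem can be read in two ways. Categorically, it allows us to treat the objects of an abstract category as if they had elements. Logically, it is a statement about a theory and its models: faithfulness is a completeness theorem, and fullness says that every natural operation on the models is defined by a formula. The first theorem of this kind concerns abelian categories \cite{Fre,Mit}:

\begin{teo}[Freyd--Mitchell]
Every small abelian category has a fully faithful exact functor into the category of modules over a ring.
\end{teo}

Barr found the non-additive version \cite{Bar71,Bar86}. Here a small regular category $\C$ is seen as a theory, and its models are the regular functors $\C\to\Set$.

\begin{teo}[Barr]
Every small regular category has a fully faithful regular functor into a category of presheaves.
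\end{teo}

The embedding is given by evaluation at models, and Makkai \cite{Mak} determined its image:

\begin{teo}[Makkai]
A small exact category $\B$ is equivalent to the category of those functors $\Reg(\B,\Set)\to\Set$ which preserve products and filtered colimits.
\end{teo}

This is the main ingredient of the dualities between exact and definable categories in \cite{PR,KR}. Lack and Tendas \cite{LT} extended the theorems of Barr and Makkai, and the duality, to enriched categories.

The proofs of these results have a step in common. One enlarges a structure to a model by adding witnesses for the existential axioms, and then extends a given map to the enlargement. The extension requires a choice of images for all the witnesses.

\begin{es}
An abelian group $A$ can be enlarged to a divisible group $A'$ by repeatedly adjoining roots. To extend a map from $A$ into a divisible group $D$ to all of $A'$, we must choose infinitely many roots in $D$, each depending on the previous ones.
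\end{es}

The same step explains why the base of enrichment in \cite{LT} is required to have enough projectives. This excludes, for instance, sheaves on the real line.

There are reasons to suspect that choice is really needed. Blass \cite{Bla} constructed a model of ZF with no nonzero injective abelian groups. Forssell and Lumsdaine \cite{FL} gave a constructive completeness theorem for regular logic, but showed that the extension property above is equivalent to a choice principle. Montaruli \cite{Mon} examined the Freyd--Mitchell theorem in constructive set theory, found that the classical proof fails there, and obtained instead an embedding into sheaves of modules.

Our aim is to show that the three theorems do not depend on choice. We work in the constructive set theory CZF, so everything we prove holds in particular in ZF. The main results are as follows.
\begin{enumerate}
\item Barr's embedding theorem holds. The embedding can be taken to be natural with respect to regular functors (Theorem \ref{Barr}), or to preserve all dependent products which exist (Theorem \ref{Pi}).
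\item The Freyd--Mitchell theorem holds, with a single ring, and naturally with respect to exact functors (Theorem \ref{FM}).
\item Makkai's theorem holds when models are replaced by \emph{split models} (Theorem \ref{Makkai}).
\end{enumerate}
A split model is a model together with a function which provides the witnesses; its homomorphisms are not required to preserve that function. Under the axiom of choice every model can be split, and (3) becomes Makkai's original statement.

Since the proofs are constructive, they can be read in any Grothendieck topos. This gives embedding theorems for stacks of abelian or regular categories over an arbitrary site (Theorem \ref{stack}), which are statements of classical mathematics.

Several of our tools have been used before. Split models are algebraic injectives in the sense of \cite{Bou}, and the free ones are an instance of the algebraic small object argument \cite{Gar}. We build them as filtered colimits of finite cell complexes, in the spirit of \cite{MRV}. The central Proposition \ref{pres} strengthens the conservativity property of \cite{FL} to a descent property. The use of a finitary right Kan extension in Section \ref{MakIm} follows \cite[Section~8]{LT}, and the use of one large product of models follows \cite{Mak,KR}.

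We do not obtain the duality with definable categories in its usual form. That form presupposes that models are closed under products, which is equivalent to the axiom of choice. We explain this in Section \ref{limits}, where we also show that the infinitary theorems of \cite{LT} need a further hypothesis, of the nature of dependent choice.

\section{Background Notions}

Until the end of Section \ref{MakIm} we work in CZF \cite{AR}. We use products, function sets, subsets, quotients, and recursion on the natural numbers. We may define a function by specifying its value uniquely, but we never make infinitely many choices. Equality of objects or arrows is not assumed to be decidable. Limits in a small category are assumed only to exist, and not to be chosen. A functor on a large category is a class function, and a statement about all such functors is a schema. The usual proof that filtered colimits commute with finite limits in $\Set$ is valid in this setting.

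A category is \emph{regular} if it has finite limits and coequalizers of kernel pairs, and its regular epimorphisms are stable under pullback. We call the regular epimorphisms \emph{covers}. A functor is \emph{regular} if it preserves finite limits and covers. A regular category is \emph{exact} if each equivalence relation is a kernel pair.

Fix a small regular category $\C$. Let $\L=\Lex(\C,\Set)$ be the category of functors which preserve finite limits, and write $YX=\C(X,-)$. Limits and filtered colimits in $\L$ are pointwise. Each $M\in\L$ is the filtered colimit of the $YX$, indexed by the pairs $(X,m)$ with $m\in M(X)$. By the Yoneda lemma $Y$ sends pullbacks to pushouts. We record that general pushouts can be formed without making choices.

\begin{lema}
The category $\L$ has pushouts, given by an explicit construction.
\end{lema}
\begin{proof}
Let $f_i:M\to N_i$ be given for $i=1,2$. An object of the small category $\J$ consists of a pullback square $Z=X_1\times_XX_2$ in $\C$, and elements $x\in M(X)$ and $x_i\in N_i(X_i)$ such that $x_i$ maps to $f_i(x)$ in $N_i(X)$. The morphisms are the maps of squares which preserve the elements. Then $\J$ has finite limits, so the colimit $P$ of the $YZ$ over $\J^{op}$ is filtered.

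A map $P\to K$ in $\L$ is a natural family of elements $(k_1,k_2)\in K(X_1)\times_{K(X)}K(X_2)$. The objects $(X_1,1,1)$ and $(1,1,X_2)$ show that $k_i=h_i(x_i)$ for unique maps $h_i:N_i\to K$. The objects $(X,X,X)$ show that $h_1f_1=h_2f_2$. Conversely every such pair $(h_1,h_2)$ gives a natural family.
\end{proof}

Given an arrow $p:A\to B$ in $\C$ and $u\in M(B)$, we denote by $M[p,u]$ the pushout of $Yp$ along $u:YB\to M$. It is obtained from $M$ by freely adjoining an element $a$ over $u$. Consider the triples $(B',m,b)$ with $m\in M(B')$, $b:B'\to B$ and $M(b)m=u$. They index filtered colimits
\begin{equation}\label{cell}
M\cong\colim YB',\qquad M[p,u]\cong\colim Y(A\times_BB').
\end{equation}

A presheaf $F$ on $\C$ is a \emph{sheaf} if
$$F(B)\to F(A)\rightrightarrows F(A\times_BA)$$
is an equalizer for each cover $A\to B$. We write $\Sh(\C)$ for the category of sheaves; it contains the representables. Every presheaf extends along $Y$ to a functor
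$$\widetilde F:\L\to\Set,\qquad \widetilde F(M)=\colim_{(X,m)}F(X),$$
which preserves filtered colimits. For $F=\C(-,Z)$ this is the evaluation functor $\ev_Z(M)=M(Z)$.

\section{Split Models}

\begin{Def}
A \emph{splitting} of $M\in\L$ is a function $\sigma$ which assigns to each cover $e:A\to B$ and each $u\in M(B)$ an element $\sigma(e,u)\in M(A)$ with $M(e)\sigma(e,u)=u$. A \emph{split model} is an object of $\L$ with a splitting. We denote by $\Spl(\C)$ the category of split models and \emph{all} natural transformations between them. A morphism is \emph{tight} if it commutes with the splittings.
\end{Def}

No naturality is required of $\sigma$. Every split model is a regular functor. A product of split models is split componentwise, so $\Spl(\C)$ has products. The pointwise colimit of a filtered diagram of tight morphisms has a unique splitting for which the colimit maps are tight.

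We shall construct the free split model on an object of $\L$ from finite pieces.

\begin{Def}
A \emph{complex} over $M$ is a finite sequence
$$M=N_0\to N_1\to\dots\to N_n=N,\qquad N_i=N_{i-1}[e_i,u_i],$$
where each $e_i$ is a cover. If $a_i$ is the element adjoined at the $i$-th step, we call $(e_i,u_i,a_i)$, with its elements regarded in $N$, the $i$-th \emph{cell}. A \emph{morphism of complexes} is a map under $M$ which sends each cell to a cell. Denote by $\K(M)$ the resulting small category.
\end{Def}

A complex over $M$ can be pushed forward along any map $M\to M'$, by attaching the corresponding cells to $M'$.

Let us call a map $M\to N$ in $\L$ \emph{effective} if
$$\widetilde F(M)\to\widetilde F(N)\rightrightarrows\widetilde F(N+_MN)$$
is an equalizer for every sheaf $F$. Taking $F$ to be representable, we see that effective maps are pointwise injective.

\begin{lema}\label{effective}
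For every complex $N$ over $M$, the map $M\to N$ is effective.
\end{lema}
\begin{proof}
Suppose first that $N=M[e,u]$. By \eqref{cell}, the diagram in question is a filtered colimit of the diagrams expressing the sheaf condition for the covers $A\times_BB'\to B'$. So it is an equalizer.

Now suppose that $M\to N$ is effective and let $P=N[e,u]$. Then $\widetilde FM\to\widetilde FP$ is a composite of injections. Let $x\in\widetilde FP$ have equal images in $\widetilde F(P+_MP)$. It has equal images in $\widetilde F(P+_NP)$, so it comes from some $y\in\widetilde FN$. The map $N+_MN\to P+_MP$ attaches two cells, and is therefore sent by $\widetilde F$ to an injection. Thus $y$ has equal images in $\widetilde F(N+_MN)$, and so comes from $\widetilde FM$.
\end{proof}

\begin{lema}\label{fold}
Let $N$ be a complex over $M$, with cells indexed by $j$ and $k$ such that $e_j=e_k$ and $u_j=u_k$. Then there is a morphism of complexes $h:N\to N'$ with $h(a_j)=h(a_k)$.
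\end{lema}
\begin{proof}
The order of natural numbers is decidable, so we may assume $j<k$. The map $N_{k-1}\to N$ is injective by Lemma \ref{effective}, so $u_j=u_k$ holds already in $N_{k-1}$. Hence there is a retraction $\rho:N_k\to N_{k-1}$ with $\rho(a_k)=a_j$. Regard $N$ as a complex over $N_k$ and push it forward along $\rho$. This gives a complex $N'$ over $N_{k-1}$, and so over $M$, together with a map $h:N\to N'$. The map $h$ sends the $k$-th cell to the $j$-th, and every other cell to its counterpart.
\end{proof}

\begin{lema}
The category $\K(M)$ is filtered.
\end{lema}
\begin{proof}
It contains the complex of length zero. Two complexes $N$ and $N'$ both map to the complex obtained by following $N$ with the push-forward of $N'$ along $M\to N$.

Let $f,g:N\to N'$ be morphisms of complexes. We show by induction on $i$ that, after composing with a morphism out of $N'$, they agree on $N_i$. Suppose that they agree on $N_{i-1}$. Then $f(a_i)$ and $g(a_i)$ belong to cells of $N'$ with the same cover $e_i$ and the same element $f(u_i)=g(u_i)$. By Lemma \ref{fold} some morphism $h$ identifies them, and then $hf$ and $hg$ agree on $N_i$.
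\end{proof}

Define $RM$ to be the colimit of the complexes over $M$, with $r_M:M\to RM$ the canonical map.

\begin{prop}\label{free}
The object $RM$ has a canonical splitting. For each split model $V$, every map $g:M\to V$ extends along $r_M$ to a unique tight morphism $\bar g:RM\to V$.
\end{prop}
\begin{proof}
Let $e:A\to B$ be a cover and $u\in RM(B)$. We claim that exactly one element of $RM(A)$ is the image of a cell $(e,u',a)$ for which $u'$ maps to $u$. For existence, represent $u$ by some $u'\in N(B)$ and consider the complex $N[e,u']$. For uniqueness, map two such cells into a single complex in which their elements $u'$ agree, and apply Lemma \ref{fold}. We define $\sigma(e,u)$ to be this element.

Let $\tau$ be the splitting of $V$. For each complex $N$, recursion on the cells gives a unique extension $g_N:N\to V$ of $g$ such that
$$g_N(a_i)=\tau(e_i,g_N(u_i))\quad\text{for all }i.$$
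If $f:N\to N'$ is a morphism of complexes, then $g_{N'}f$ has the same property, and so equals $g_N$. Thus the $g_N$ induce a map $\bar g:RM\to V$, which is tight by the definition of $\sigma$. Any tight extension of $g$ restricts to $g_N$ on each $N$, and so equals $\bar g$.
\end{proof}

It follows that $R$ is a left adjoint into the category of split models and tight morphisms. So it sends a filtered colimit in $\L$ to the pointwise colimit of a tight diagram. The same is true of the functor
$$SM=R(RM+_MRM).$$
The two injections into the pushout give natural maps $d_0,d_1:RM\to SM$, with $d_0r_M=d_1r_M$. These need not be tight, and this is why we allow all natural transformations in $\Spl(\C)$.

\begin{prop}\label{pres}
For each $M\in\L$ and each sheaf $F$, the diagram
$$\widetilde F(M)\longrightarrow\widetilde F(RM)\rightrightarrows\widetilde F(SM)$$
is an equalizer. In particular $M$ is the equalizer of $d_0,d_1:RM\to SM$ in $\L$.
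\end{prop}
\begin{proof}
The object $RM+_MRM$ is the colimit of the $N+_MN$, for $N\in\K(M)$. By Lemma \ref{effective}, and since this colimit is filtered, $r_M$ is effective. Applying this to $RM+_MRM$ in place of $M$, we see that $\widetilde F(RM+_MRM)\to\widetilde F(SM)$ is injective. The first statement follows, and the second is the case where $F$ is representable.
\end{proof}

\begin{lema}\label{nat}
Let $M\in\L$, let $\P$ be a full subcategory of $\Spl(\C)$ containing $RM$ and $SM$, and let $G:\P\to\Set$ be any functor. Then evaluation at $r_M$ is a bijection between the natural transformations $\L(M,-)\to G$ on $\P$ and the equalizer of $G(d_0)$ and $G(d_1)$.
\end{lema}
\begin{proof}
Every $g:M\to V$ with $V\in\P$ equals $\bar gr_M$. So a natural transformation is determined by its value at $r_M$, and this value lies in the equalizer. Conversely let $x$ be in the equalizer. Two extensions $g',g'':RM\to V$ of $g$, tight or not, induce a map $RM+_MRM\to V$. This extends to $SM$ by Proposition \ref{free}, so $G(g')x=G(g'')x$. The common value is therefore natural in $g$, and equals $x$ when $g=r_M$.
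\end{proof}

\section{Barr's Embedding Theorem}

For $X\in\C$ put $P_X=R(YX)$ and $Q_X=S(YX)$, and let $x_X\in P_X(X)$ be the image of the identity of $X$. For a split model $V$, each $m\in V(X)$ determines a unique tight morphism $\bar m:P_X\to V$ with $\bar m(x_X)=m$.

Define a directed graph $\Gamma_\C$ as follows. It has two vertices for each $X\in\C$, labelled by $P_X$ and $Q_X$. Its edges are:
\begin{itemize}
\item an edge $\bar m:P_X\to V$ for each object $X$, each vertex $V$, and each $m\in V(X)$;
\item the two edges $d_0,d_1:P_X\to Q_X$ for each object $X$.
\end{itemize}
The category $[\Gamma_\C,\Set]$ of diagrams of this shape is a category of presheaves. Each $Z\in\C$ gives the diagram $\ev_Z:V\mapsto V(Z)$.

\begin{teo}[Barr's Embedding]\label{Barr}
For every small regular category $\C$, the functor $\ev:\C\to[\Gamma_\C,\Set]$ is fully faithful and regular.

Moreover, each regular functor $\Phi:\C\to\C'$ induces a morphism of graphs $\Gamma_\Phi:\Gamma_\C\to\Gamma_{\C'}$ and maps $\ev_Z\to\ev_{\Phi Z}\circ\Gamma_\Phi$, natural in $Z$. These respect identities and composition of functors.
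\end{teo}
\begin{proof}
The functor is regular because each vertex is a regular functor. Let $t:\ev_X\to\ev_Z$ be a map of diagrams. Since $d_0(x_X)=d_1(x_X)$, the element $t(x_X)\in P_X(Z)$ also has equal images under $d_0$ and $d_1$. By Proposition \ref{pres} for $M=YX$, there is a unique $f:X\to Z$ with $t(x_X)=P_X(f)(x_X)$. For any vertex $V$ and any $m\in V(X)$ we then have
$$t(m)=t(\bar m(x_X))=\bar m(t(x_X))=V(f)(m).$$
So $t=\ev_f$ for a unique $f$.

Restriction $\Phi^*$ along $\Phi$ preserves split models and tight morphisms. Let $\theta:P_X\to\Phi^*P_{\Phi X}$ be the tight morphism sending $x_X$ to $x_{\Phi X}$. Let $\theta:Q_X\to\Phi^*Q_{\Phi X}$ be the unique tight morphism with $\theta d_i=(\Phi^*d_i)\theta$ for $i=0,1$. Define $\Gamma_\Phi$ by
$$P_X\mapsto P_{\Phi X},\qquad Q_X\mapsto Q_{\Phi X},\qquad d_i\mapsto d_i,\qquad \bar m\mapsto\overline{\theta(m)}.$$
The maps $\theta$ commute with the edges $d_i$ by definition. They commute with the edges $\bar m$ because a tight morphism out of $P_X$ is determined by its value at $x_X$. Their components at $Z$ give the required map of diagrams. Functoriality in $\Phi$ follows from the uniqueness of the $\theta$.
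\end{proof}

\begin{obs}\label{allmodels}
The displayed calculation applies to any split model $V$. So evaluation is also fully faithful as a functor into $[\P,\Set]$, for any full subcategory $\P$ of $\Spl(\C)$ containing all $P_X$ and $Q_X$. The same holds for the usual evaluation functor into $[\Reg(\C,\Set),\Set]$, since each model $M$ embeds in the split model $RM$.
\end{obs}

With a few more models we can preserve more structure. Recall that the \emph{dependent product} of $q:Z\to A$ along $p:A\to B$ is an object $\Pi$ over $B$ such that maps $B'\to\Pi$ over $B$ correspond naturally to maps $A\times_BB'\to Z$ over $A$. Exponentials, implication and universal quantification are special cases. For classical presheaf completeness theorems involving dependent products, see \cite{AwR}.

\begin{teo}\label{Pi}
For every small regular category $\C$ there are a small category $\P$ and a fully faithful regular functor $\C\to[\P,\Set]$ which preserves all dependent products existing in $\C$.
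\end{teo}
\begin{proof}
Start with the set of all $P_X$ and $Q_X$. Whenever $V$ is present, add $RK$ and $SK$ for each $K=V[p,u]$, where $p:A\to B$ is any arrow and $u\in V(B)$. Repeat this $\omega$ times, and let $\P$ be the resulting full subcategory of $\Spl(\C)$. By Remark \ref{allmodels}, evaluation is fully faithful, and it is regular.

Let $\Pi$ be the dependent product of $q$ along $p$. Fix $V\in\P$ and $u\in V(B)$, and let $K=V[p,u]$, with adjoined element $a$. An element over $u$ of the dependent product formed in $[\P,\Set]$ is a natural transformation
$$\P(V,-)\times_{\ev_B}\ev_A\longrightarrow\ev_Z$$
over $\ev_A$. Its domain is $\L(K,-)$. By Lemma \ref{nat} and Proposition \ref{pres}, such transformations correspond to the elements of $K(Z)$ over $a$.

By \eqref{cell}, these elements form the filtered colimit of the sets of maps $A\times_BB'\to Z$ over $A$. Likewise, the elements of $V(\Pi)$ over $u$ form the filtered colimit of the sets of maps $B'\to\Pi$ over $B$. The comparison map between the two colimits is induced by the bijections which define $\Pi$, and so is bijective.
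\end{proof}

\section{The Freyd--Mitchell Theorem}

For an abelian category, Theorem \ref{Barr} gives an embedding into diagrams of abelian groups. It remains to pass from a graph to a single ring. The classical device is the path algebra, which has an idempotent for each vertex. This is unavailable here, since projection onto one summand of a direct sum requires decidable equality of the indices. We shall instead identify each summand as the solution set of an equation.

Let us first recall how direct sums are formed; compare \cite{Har}. Let $(N_k)_{k\in K}$ be a family of abelian groups. The finite lists $(k_1,\dots,k_n)$ in $K$, with the functions between their index sets which preserve the entries, form a category with finite colimits. The sum $N=\bigoplus_kN_k$ is the filtered colimit of the groups $N_{k_1}\oplus\dots\oplus N_{k_n}$ over this category. It is therefore exact as a functor of the family.

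Write $\iota_k:N_k\to N$ for the canonical maps. The description as a filtered colimit gives the following criterion:
\begin{itemize}
\item[$(*)$] A sum $\sum_{i=1}^n\iota_{k_i}(x_i)$ is zero if and only if $\{1,\dots,n\}$ can be partitioned into finitely many decidable blocks, on each of which $k_i$ is constant and the $x_i$ add up to zero.
\end{itemize}
In particular each $\iota_k$ is injective.

Let $N^{(K)}=\bigoplus_{j\in K}N$, with canonical maps $\lambda_j:N\to N^{(K)}$. Define $T:N\to N^{(K)}$ by $T\iota_k=\lambda_k\iota_k$.

\begin{lema}\label{summand}
For each $k\in K$, an element $x\in N$ lies in the image of $\iota_k$ if and only if $T(x)=\lambda_k(x)$.
\end{lema}
\begin{proof}
One direction is the definition of $T$. For the other, write $x=\sum_{i=1}^n\iota_{k_i}(x_i)$, and regard $N^{(K)}$ as a sum indexed by $K\times K$. The equation $T(x)-\lambda_k(x)=0$ has $n$ \emph{left terms} $x_i$, with index $(k_i,k_i)$, and $n$ \emph{right terms} $-x_i$, with index $(k,k_i)$. Take a partition of these $2n$ terms as in $(*)$.

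Let $U$ be the set of those $i$ whose left term shares a block with some right term. This is a decidable subset of $\{1,\dots,n\}$, and $k_i=k$ for $i\in U$. The left terms with $i\notin U$ make up entire blocks, so $\sum_{i\notin U}\iota_{k_i}(x_i)=0$. Hence $x=\iota_k(\sum_{i\in U}x_i)$.
\end{proof}

\begin{prop}\label{ring}
For every small graph $\Gamma$ there are a ring $\Lambda_\Gamma$ and a fully faithful exact functor $H:[\Gamma,\Ab]\to\Mod(\Lambda_\Gamma)$.
\end{prop}
\begin{proof}
Let $K$ be the disjoint union of the set of vertices and the set of edges. Let $\Lambda_\Gamma$ be the free ring on generators $\pi,s,t,\tau$ and $\ell_j$, for $j\in K$.

Given a diagram $D$, put $N_v=D(v)$ for a vertex $v$ and $N_f=D(\dom f)$ for an edge $f$. Define endomorphisms $s$ and $t$ of $N=\bigoplus_kN_k$ by
$$s\iota_v=t\iota_v=0,\qquad s\iota_f=\iota_{\dom f},\qquad t\iota_f=\iota_{\cod f}D(f).$$
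Let $H(D)=N\oplus N^{(K)}$, with the generators acting on $(x,y)$ by
$$\pi:(x,0),\qquad s:(sx,0),\qquad t:(tx,0),\qquad \ell_j:(0,\lambda_jx),\qquad \tau:(0,Tx).$$
This defines a functor $H$. It is exact because direct sums are exact, and faithful because the $\iota_v$ are injective.

Let $h:H(D)\to H(D')$ be a module map. Since it commutes with $\pi$, it has the form $\varphi\oplus\psi$. Since it commutes with the $\ell_j$, we have $\psi\lambda_j=\lambda_j\varphi$, so $\psi$ is determined by $\varphi$. Since it commutes with $\tau$, we have $\psi T=T\varphi$. Therefore
$$T\varphi\iota_k=\psi T\iota_k=\psi\lambda_k\iota_k=\lambda_k\varphi\iota_k.$$
By Lemma \ref{summand} there are unique maps $\varphi_k:N_k\to N'_k$ with $\varphi\iota_k=\iota_k\varphi_k$. Commutation with $s$ gives $\varphi_f=\varphi_{\dom f}$. Commutation with $t$ then gives $D'(f)\varphi_{\dom f}=\varphi_{\cod f}D(f)$. So the $\varphi_v$ form a map of diagrams, whose image under $H$ is $h$.
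\end{proof}

\begin{teo}[Freyd--Mitchell Embedding]\label{FM}
For every small abelian category $\A$ there are a ring $\Lambda_\A$ and a fully faithful exact functor $E_\A:\A\to\Mod(\Lambda_\A)$.

Moreover, each exact functor $\Phi:\A\to\A'$ induces a ring homomorphism $\Lambda_\A\to\Lambda_{\A'}$ and $\Lambda_\A$-linear maps $E_\A(Z)\to E_{\A'}(\Phi Z)$, natural in $Z$. These respect identities and composition of functors.
\end{teo}
\begin{proof}
An abelian category is regular, and its covers are the epimorphisms. Each object of $\A$ is canonically an internal abelian group. So every $M\in\Lex(\A,\Set)$ takes values in $\Ab$, and every natural transformation between such functors is additive. A split model is left exact and preserves epimorphisms, and so is exact.

The functor of Theorem \ref{Barr} therefore lifts to an exact functor $\A\to[\Gamma_\A,\Ab]$. The lift is fully faithful, because a map of diagrams of groups is in particular a map of diagrams of sets. Let $E_\A$ be its composite with the functor $H$ of Proposition \ref{ring}.

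A morphism of graphs $\gamma:\Gamma\to\Gamma'$ gives a ring homomorphism which sends $\ell_j$ to $\ell_{\gamma j}$ and fixes the other generators. A map of diagrams $D\to D'\circ\gamma$ then gives a linear map $H(D)\to H(D')$, sending the summand indexed by $k$ to that indexed by $\gamma k$. The second statement now follows from that of Theorem \ref{Barr}.
\end{proof}

\begin{obs}\label{linear}
If $\A$ is linear over a commutative ring $k$, then all the groups above are $k$-modules and all the operators are $k$-linear. So we may take $\Lambda_\A$ to be a free $k$-algebra, and $E_\A$ is then $k$-linear.
\end{obs}

\section{Makkai's Image Theorem}\label{MakIm}

We return to a small regular category $\C$. Call a functor $\Spl(\C)\to\Set$ \emph{finitary} if it preserves those filtered colimits which exist in $\Spl(\C)$. This condition refers only to the category, and not to the tight morphisms. The colimits concerned include those of the filtered diagrams of tight morphisms.

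\begin{lema}\label{pointwise}
Every filtered colimit which exists in $\Spl(\C)$ is pointwise.
\end{lema}
\begin{proof}
Let $V$ be the colimit in $\Spl(\C)$, let $M$ be the colimit in $\L$, and let $c:M\to V$ be the comparison. Then $\L(c,W)$ is bijective for every split model $W$. By Proposition \ref{pres}, every object of $\L$ is an equalizer of maps between split models. So $\L(c,W)$ is bijective for every $W\in\L$, and $c$ is invertible.
\end{proof}

We can now recover the classifying topos of $\C$ from its split models.

\begin{teo}\label{topos}
Sending $F$ to the restriction of $\widetilde F$ defines an equivalence between $\Sh(\C)$ and the category of finitary functors $\Spl(\C)\to\Set$.
\end{teo}
\begin{proof}
The restriction of $\widetilde F$ is finitary by Lemma \ref{pointwise}. Conversely, given a finitary $G$, define $G^+:\L\to\Set$ by the equalizer
$$G^+(M)\longrightarrow G(RM)\rightrightarrows G(SM).$$
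The functors $R$ and $S$ send filtered colimits to colimits of tight diagrams, and $G$ preserves these. Hence $G^+$ preserves filtered colimits, and so is isomorphic to $\widetilde F$ for the presheaf $F=G^+Y$.

By Lemma \ref{nat}, $G^+(M)$ is the set of natural transformations $\L(M,-)\to G$ on $\Spl(\C)$. The Yoneda lemma then shows that $G^+$ restricts to $G$. It also follows that $F(X)$ is the set of natural transformations $\ev_X\to G$. If $A\to B$ is a cover, then $\ev_A\to\ev_B$ is pointwise surjective with kernel pair $\ev_{A\times_BA}$. So $F$ is a sheaf.

Finally, if we start from a sheaf $F$ and let $G$ be the restriction of $\widetilde F$, then $G^+\cong\widetilde F$ by Proposition \ref{pres}. All these isomorphisms are natural.
\end{proof}

Without choice, quotients of sets need not commute with products. They do so after passing to a cover of the index set, which leads to the following notion.

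\begin{Def}
A functor $G:\Spl(\C)\to\Set$ \emph{preserves products locally} if, for every family $(V_i)_{i\in I}$ of split models:
\begin{enumerate}
\item[(a)] the map $G(\prod_iV_i)\to\prod_iG(V_i)$ is injective;
\item[(b)] for each $(y_i)\in\prod_iG(V_i)$ there is a surjection $p:J\to I$ such that $(y_{p(j)})_{j\in J}$ is the image of an element of $G(\prod_jV_{p(j)})$.
\end{enumerate}
\end{Def}

A functor which preserves products does so locally. Under the axiom of choice the two conditions are equivalent.

\begin{lema}\label{cover}
If $G$ is finitary and satisfies \textnormal{(b)}, then there are $X\in\C$ and a pointwise surjection $\ev_X\to G$.
\end{lema}
\begin{proof}
By Theorem \ref{topos} we may suppose that $G$ is the restriction of $\widetilde F$ for a sheaf $F$. Each $\xi\in F(Z)$ gives a natural transformation $\xi:\ev_Z\to G$, and every element of $G(V)$ has the form $\xi(m)$ for some $Z$, some $\xi\in F(Z)$ and some $m\in V(Z)$.

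Let $I$ be the set of pairs $(Z,\xi)$. Apply (b) to the models $P_Z$ and the elements $\xi(x_Z)$. We obtain a split model $W$ and an element $y\in G(W)$ such that, for each $(Z,\xi)$, some projection $W\to P_Z$ sends $y$ to $\xi(x_Z)$. Write $y=\xi_0(w)$, where $\xi_0\in F(X)$ and $w\in W(X)$.

Now let $\xi(m)$ be any element of $G(V)$. Composing such a projection with $\bar m:P_Z\to V$ gives a map $g:W\to V$ which sends $y$ to $\xi(m)$. Thus $\xi(m)=\xi_0(g(w))$, and $\xi_0$ is pointwise surjective.
\end{proof}

\begin{teo}[Makkai's Image Theorem]\label{Makkai}
Let $\C$ be a small regular category. A functor $G:\Spl(\C)\to\Set$ is finitary and preserves products locally if and only if $G\cong\ev_X/\ev_E$ for an equivalence relation $E\rightarrowtail X\times X$ in $\C$.

If $\C$ is exact, then evaluation is fully faithful, and its essential image consists precisely of the functors $\Spl(\C)\to\Set$ which preserve products and filtered colimits.
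\end{teo}
\begin{proof}
The functor $\ev_X/\ev_E$ is a colimit of finitary functors, and so is finitary. It satisfies (a) because $\ev_E$ is a subfunctor of $\ev_X\times\ev_X$ which preserves products. For (b), let $J$ be the set of pairs $(i,m)$ in which $m\in V_i(X)$ represents $y_i$. The second components form an element of $\prod_jV_{p(j)}(X)$, whose class is as required.

Conversely, let $G$ be finitary and preserve products locally. Take a surjection $\ev_X\to G$ as in Lemma \ref{cover}, and let $G'\subseteq\ev_{X\times X}$ be its kernel pair. Then $G'$ is finitary, and it preserves products by (a). So there is also a surjection $\ev_Z\to G'$. By Remark \ref{allmodels}, the composite $\ev_Z\to\ev_{X\times X}$ comes from an arrow $Z\to X\times X$. If $E$ is the image of that arrow, then $G'=\ev_E$. Since evaluation is fully faithful and preserves finite limits, $E$ is an equivalence relation, and $G\cong\ev_X/\ev_E$.

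If $\C$ is exact, then $E$ is the kernel pair of a cover $X\to X'$, and so $G\cong\ev_{X'}$. Finally, each evaluation functor preserves products, and is finitary by Lemma \ref{pointwise}.
\end{proof}

The quotients of representables by equivalence relations in $\C$ form the exact completion of $\C$ inside $\Sh(\C)$; see \cite{Lac}. So the first part of the theorem describes that completion in terms of models. Calling a fully faithful and essentially surjective functor a \emph{weak equivalence}, we obtain from the second part:

\begin{cor}
Let $\B$ and $\B'$ be small exact categories. If $\Spl(\B)$ and $\Spl(\B')$ are equivalent as categories, then $\B$ and $\B'$ admit weak equivalences into a common category.
\end{cor}

\section{Change of Base}

From now on we work in ordinary set theory. A Grothendieck topos interprets intuitionistic set theory \cite{Fou,Shu}, including all the principles used above, with its objects in the role of sets. So our theorems apply to its internal categories. Since the embeddings were given by explicit constructions, they exist globally and not just locally. Let us spell out the result for abelian categories.

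Fix a small site. By a \emph{prestack of abelian categories} we mean a presheaf $U\mapsto\A(U)$ of small abelian categories and exact functors such that, for all $X,Z\in\A(U)$, the presheaf
$$U'\mapsto\A(U')(X|_{U'},Z|_{U'})$$
is a sheaf on the site over $U$. Every stack of small abelian categories with exact restriction functors is equivalent to one of these.

\begin{teo}\label{stack}
For every prestack $\A$ of abelian categories there are a sheaf of rings $\Lambda$ and fully faithful exact functors
$$\A(U)\longrightarrow\Mod(\Lambda|_U)$$
into the categories of sheaves of modules, which commute with restriction up to coherent isomorphism.
\end{teo}
\begin{proof}
Sheafifying the presheaves of objects and of arrows gives a category $\mathbb A$ internal to the topos of sheaves. Sheafification preserves finite limits. So for $X,Z\in\A(U)$ the internal object of arrows from $X$ to $Z$ is the sheaf displayed above.

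Each finite diagram in $\mathbb A$ comes locally from some $\A(U)$. There it has a limit and a colimit, which are preserved by all restrictions, and so are a limit and a colimit in the internal sense. The remaining axioms for an abelian category are likewise checked locally. Thus $\mathbb A$ is internally abelian, and Theorem \ref{FM} gives an internal ring $\Lambda$ and an internal embedding $E$.

An object $X\in\A(U)$ is a section of the object of objects of $\mathbb A$, and so determines a $\Lambda|_U$-module $E(X)$, compatibly with restriction. Internal full faithfulness says that $E$ induces isomorphisms on sheaves of morphisms. Taking sections over $U$, we find that $\A(U)\to\Mod(\Lambda|_U)$ is fully faithful. An exact sequence in $\A(U)$ is internally exact, and so goes to an exact sequence of sheaves.
\end{proof}

If $\A$ is linear over a sheaf $\mathcal O$ of commutative rings, then by Remark \ref{linear} we may take $\Lambda$ to be an $\mathcal O$-algebra. The same proof, using Theorem \ref{Barr} or Theorem \ref{Pi}, embeds a prestack of regular categories into the diagrams on an internal category. None of this requires the topos to have any nontrivial projective objects.

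\section{Where Choice is Needed}\label{limits}

We conclude with two points at which some form of choice cannot be avoided.

The first explains why Theorem \ref{Makkai} is stated for split models. The usual statement, and the usual notion of definable category, take for granted that a pointwise product of models is a model.

\begin{prop}
Over \textnormal{ZF}, the axiom of choice is equivalent to the assertion that $\Reg(\B,\Set)$ is closed under pointwise products for every small exact category $\B$.
\end{prop}
\begin{proof}
Choice implies that products of surjections are surjective. Conversely, let $X=(X_i)_{i\in I}$ be a family of nonempty sets. Let $\B$ be the full subcategory of $\Set^I$ generated by $X$ under finite limits, images, and quotients of equivalence relations. It is small and exact, evaluation at each $i$ is a model, and $X\to1$ is a cover. If the product of these models is a model, then $\prod_iX_i$ is nonempty.
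\end{proof}

The second concerns the infinitary case. Let $\alpha$ be an uncountable regular cardinal. In \cite[Section~11]{LT} a category is called $\alpha$-regular if it is regular, has $\alpha$-small limits, and its covers are stable under $\alpha$-small products. This last condition says that the category satisfies choice for $\alpha$-small families. Makkai \cite{Mak} requires instead a condition on towers of covers, which corresponds to dependent choice. The difference matters, even in ZFC.

\begin{prop}
For every uncountable regular cardinal $\alpha$ there is a small abelian category with exact $\alpha$-small products, and a nonzero object in it, which is sent to zero by every exact functor into $\Ab$ that preserves countable products.
\end{prop}
\begin{proof}
Neeman \cite{Nee} constructed an abelian category with exact products, containing a tower of epimorphisms $A_0\leftarrow A_1\leftarrow\cdots$ for which
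$$1-\text{shift}:\prod_nA_n\longrightarrow\prod_nA_n$$
has a nonzero cokernel $Z$. Take a small full abelian subcategory which contains the tower and is closed under $\alpha$-small products. A functor as in the statement sends the tower to a tower of surjections of abelian groups. For such a tower $1-\text{shift}$ is surjective, so $Z$ is sent to zero.
\end{proof}

This category is $\alpha$-exact over $\Ab$ in the sense of \cite{LT}, but its evaluation functor is not faithful. So the three theorems of \cite[Section~11]{LT} do not hold as stated there for uncountable $\alpha$, and a condition on towers has to be added. The finitary results of \cite{LT} are not affected. In the finitary case only finite towers occur, as in the complexes of Section 3, and for these no choice is required.

\begin{thebibliography}{99}

\bibitem{AR} P.~Aczel and M.~Rathjen, \emph{Notes on constructive set theory}, Report No.~40, Institut Mittag-Leffler, 2001.

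\bibitem{AwR} S.~Awodey and F.~Rabe, Kripke semantics for Martin-L\"of's extensional type theory, \emph{Log. Methods Comput. Sci.} 7 (2011).

\bibitem{Bar71} M.~Barr, Exact categories, in \emph{Exact categories and categories of sheaves}, Lecture Notes in Math. 236, Springer, 1971.

\bibitem{Bar86} M.~Barr, Representation of categories, \emph{J. Pure Appl. Algebra} 41 (1986), 113--137.

\bibitem{Bla} A.~Blass, Injectivity, projectivity, and the axiom of choice, \emph{Trans. Amer. Math. Soc.} 255 (1979), 31--59.

\bibitem{Bou} J.~Bourke, Equipping weak equivalences with algebraic structure, \emph{Math. Z.} 294 (2020).

\bibitem{FL} H.~Forssell and P.~LeF.~Lumsdaine, Constructive reflectivity principles for regular theories, \emph{J. Symb. Log.} 84 (2019).

\bibitem{Fou} M.~P.~Fourman, Sheaf models for set theory, \emph{J. Pure Appl. Algebra} 19 (1980), 91--101.

\bibitem{Fre} P.~Freyd, \emph{Abelian categories}, Harper and Row, 1964.

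\bibitem{Gar} R.~Garner, Understanding the small object argument, \emph{Appl. Categ. Structures} 17 (2009), 247--285.

\bibitem{Har} R.~Harting, Internal coproduct of abelian groups in an elementary topos, \emph{Comm. Algebra} 10 (1982).

\bibitem{KR} A.~Kuber and J.~Rosick\'y, Definable categories, \emph{J. Pure Appl. Algebra} 222 (2018); arXiv:1612.03711.

\bibitem{Lac} S.~Lack, A note on the exact completion of a regular category, and its infinitary generalizations, \emph{Theory Appl. Categ.} 5 (1999), 70--80.

\bibitem{LT} S.~Lack and G.~Tendas, Enriched regular theories, \emph{J. Pure Appl. Algebra} 224 (2020). References are to the 2019 arXiv version.

\bibitem{Mak} M.~Makkai, A theorem on Barr-exact categories, with an infinitary generalization, \emph{Ann. Pure Appl. Logic} 47 (1990), 225--268.

\bibitem{MRV} M.~Makkai, J.~Rosick\'y and L.~Vok\v{r}\'inek, On a fat small object argument, \emph{Adv. Math.} 254 (2014), 49--68.

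\bibitem{Mit} B.~Mitchell, The full imbedding theorem, \emph{Amer. J. Math.} 86 (1964), 619--637.

\bibitem{Mon} A.~G.~Montaruli, Towards constructive Freyd--Mitchell embedding theorem, preprint.

\bibitem{Nee} A.~Neeman, A counterexample to a 1961 ``theorem'' in homological algebra, with an appendix by P.~Deligne, \emph{Invent. Math.} 148 (2002), 397--420.

\bibitem{PR} M.~Prest and R.~Rajani, Structure sheaves of definable additive categories, \emph{J. Pure Appl. Algebra} 214 (2010), 1370--1383.

\bibitem{Shu} M.~Shulman, Comparing material and structural set theories, \emph{Ann. Pure Appl. Logic} 170 (2019), 465--504.

\end{thebibliography}

\end{document}
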